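\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\vp}{\vec{\phi}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}

\begin{document}

\title[A short proof of regularity for anisotropic non-local equations]
{A short proof of mixed-norm regularity for evolution equations with
space-time anisotropic non-local operators}
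\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35R11, 35B65, 47G20, Secondary: 42B15, 46E35}

\keywords{Space-time non-local equation, Anisotropic non-local operator,
Caputo fractional derivative, Bernstein function, Marcinkiewicz multiplier theorem}

\begin{abstract}
We give a short proof of a theorem of J.-H.~Choi, J.~Kang, D.~Park, and J.~Seo
on the unique solvability and maximal $L_q(L_p)$-regularity of
$\partial_t^\alpha u=\sum_{i}\phi_i(\Delta_{x_i})u+f$ with initial data in a
Besov space. Here $0<\alpha\le 1$ and the $\phi_i$ are Bernstein functions.
The symbol of the solution operator is singular on coordinate subspaces, but we
show that it satisfies the classical Marcinkiewicz condition jointly in time and
space. The initial data are then removed by an explicit dyadic sum. The argument
needs no heat kernel, no BMO estimate, no interpolation space, and no trace
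theorem. It also shows that the scaling assumption of the original theorem can
be dropped and that the constants do not depend on the $\phi_i$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivations and goals}
Diffusion that follows different jump laws in different directions is modeled
by operators such as $-(-\Delta_x)^{\beta_1/2}-(-\Delta_y)^{\beta_2/2}$, and
long waiting times between jumps lead to a fractional derivative in time. Both
effects are present in the equation
\begin{equation}\label{eq:intro}
\partial_t^\alpha u=\sum_{i=1}^{\ell}\phi_i(\Delta_{x_i})u+f
\quad\text{in }(0,T)\times\bR^d,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $\alpha\in(0,1]$, the variable $x=(x_1,\dots,x_\ell)$ ranges over
$\bR^d=\bR^{d_1}\times\dots\times\bR^{d_\ell}$, and $\phi_1,\dots,\phi_\ell$
are Bernstein functions. J.-H.~Choi, J.~Kang, D.~Park, and J.~Seo \cite{CKPS}
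proved that \eqref{eq:intro} is uniquely solvable and that
\[
\|\partial_t^\alpha u\|_{L_q((0,T);L_p)}
+\Big\|\sum_{i=1}^{\ell}\phi_i(\Delta_{x_i})u\Big\|_{L_q((0,T);L_p)}
\le C\big(\|f\|_{L_q((0,T);L_p)}+\|u_0\|_X\big)
\]
for $1<p,q<\infty$, where $X$ is a Besov space adapted to the operator. They
assumed the weak lower scaling condition: for some $c_0>0$ and
$\delta_0\in(0,1]$,
\begin{equation}\label{eq:wls}
\phi_i(R)/\phi_i(r)\ge c_0(R/r)^{\delta_0},\qquad 0<r<R,\quad i=1,\dots,\ell .
\end{equation}
This article has two goals:
\begin{itemize}
\item To derive the whole of the main theorem of \cite{CKPS} from one classical
multiplier theorem and elementary computations.
\item To remove \eqref{eq:wls} and the dependence of the constants on the $\phi_i$.
\end{itemize}

\subsection{Historical Results}
We mention only the works that bear on the proof. A broader account is given in
\cite{CKPS}.

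\emph{Evolution equations with time fractional derivative.}
I.~Kim, K.-H.~Kim, and S.~Lim \cite{KKL} developed an $L_q(L_p)$-theory for
second-order operators. K.-H.~Kim, D.~Park, and J.~Ryu \cite{KPR} treated
\eqref{eq:intro} for $\ell=1$ by means of kernel bounds and a BMO estimate.
H.~Dong and J.~Ryu \cite{DR} recently gave a kernel-free weighted theory for
time-measurable jump kernels dominated by $|y|^{-d-\sigma}$, a class that does
not contain the operators in \eqref{eq:intro} with $\ell\ge2$. There is also the
abstract theory of J.~Pr\"uss \cite{Pr} and R.~Zacher \cite{Za}. It rests on
vector-valued harmonic analysis, and to apply it one must verify a hypothesis
such as $\mathcal{R}$-sectoriality and then identify an interpolation space.
We do not use it.

\emph{PDEs with anisotropic non-local operators.}
For general $\ell$, the case $\alpha=1$, $u_0=0$ is due to J.-H.~Choi, J.~Kang,
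and D.~Park \cite{CKP}. The proof in \cite{CKPS} quotes that case. For
$\alpha<1$ it proceeds through pointwise bounds for the fundamental solution, a
BMO estimate, and Calder\'on--Zygmund theory. The initial data are handled by a
Littlewood--Paley characterization of the Sobolev spaces, generalized real
interpolation, and the trace theorem of \cite{CLSW}.

\emph{Multiplier arguments.}
The closest earlier argument is that of Y.~Z.~Yang and Y.~Zhou
\cite[Section 3]{YZ}. For $\ell=1$, they applied the Marcinkiewicz theorem to the
space-time symbol and obtained the case $p=q$. Their proof assumes
\eqref{eq:wls}, starts from the fundamental solution studied in \cite{KPR}, and
uses Calder\'on--Zygmund theory for $p\ne q$ and trace theory for the initial
data. For general $\ell$, the Marcinkiewicz theorem is applied to purely spatial
symbols in \cite[Section 5]{CKPS}. The computation in our Lemma \ref{lem:chain}
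is taken from there, and we include its proof. What we add is that the same
computation controls the space-time symbol for every $\ell$, and that the rest of
the theorem then follows without kernels or trace theory.

\subsection{Description of Approaches}
Put $m(\xi):=\sum_{i}\phi_i(|\xi_i|^2)$. When $u_0=0$, the function
$-\sum_i\phi_i(\Delta_{x_i})u$ is formally obtained from $f$ through the Fourier
multiplier
\begin{equation}\label{eq:symbol}
\frac{m(\xi)}{(\ri\tau)^\alpha+m(\xi)} .
\end{equation}
It is stated in \cite[Section 1.3]{CKPS}, with reference to
\cite[Remark 2.14]{CKP}, that the theorems of Mikhlin and Marcinkiewicz do not
apply here. Mikhlin's condition does fail in general, but Marcinkiewicz's
condition holds, because it weights each derivative by its own coordinate. For
example, if $m=|\xi^1|^{\beta_1}+|\xi^2|^{\beta_2}$ with $\beta_1<1$, then
$\partial_{\xi^1}m$ is unbounded near the line $\xi^1=0$, whereas
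$|\xi^1\partial_{\xi^1}m|\le\beta_1m$. Our argument has three parts:
\begin{itemize}
\item The chain rule shows that \eqref{eq:symbol} satisfies the Marcinkiewicz
condition: Section \ref{sec:mult}.
\item One contour integral produces the solution for $u_0=0$: Section \ref{sec:zero}.
\item Cutting off the $j$-th dyadic piece of $u_0$ at time $2^{-j/\alpha}$
reduces the problem to $u_0=0$: Section \ref{sec:ext}.
\end{itemize}
The second part is the usual Paley--Wiener argument. The third adapts the
classical construction of a right inverse of a trace operator (cf.\
\cite[Section 2.7.2]{Tr}). The cases $\alpha<1$ and $\alpha=1$ are treated
together.

The only substantial result that we quote is the Marcinkiewicz theorem, in the
mixed-norm form of P.~I.~Lizorkin \cite{Li}. The mixed-norm form is a
convenience. Appendix \ref{sec:app}, which is not needed for the proof, shows how
to replace it by two textbook theorems that are also used in \cite{CKPS}.

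\subsection{Notations}
We write $\xi_1,\dots,\xi_\ell$ for the blocks of $\xi\in\bR^d$ and
$\xi^1,\dots,\xi^d$ for its scalar coordinates, and we set
$\bR^n_*:=(\bR\setminus\{0\})^n$. The Fourier transform in $n$ variables is
$\cF_n$, and $\hat g:=\cF_dg$. The symbols $L_p$ and $\cS$ stand for
$L_p(\bR^d)$ and the Schwartz class on $\bR^d$. Complex powers are principal
values, and $a\wedge b:=\min\{a,b\}$. Constants may depend, without further
mention, on the function $\psi$ fixed in Section \ref{sec:spaces}.

\section{Main Results}

\subsection{Definition of Non-Local Operators}

$\bullet$ \textbf{Time non-local operators.}
For $\beta>0$ and a function $h$ with values in a Banach space $X$, let
\[
I^\beta h(t):=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}h(s)\rd s,
\qquad I^0h:=h .
\]
Then $I^\beta I^{\beta'}=I^{\beta+\beta'}$. In particular $I^\beta$ is injective,
since $I^1$ is. By Young's inequality,
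\begin{equation}\label{eq:young}
\|I^\beta h\|_{L_q((0,T);X)}\le\frac{T^\beta}{\Gamma(1+\beta)}\|h\|_{L_q((0,T);X)} .
\end{equation}

$\bullet$ \textbf{Spatial non-local operators.}
By a Bernstein function we mean a function $\phi\not\equiv0$ of the form
\begin{equation}\label{eq:bern}
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-\re^{-\lambda s})\,\mu(\mathrm{d}s),
\qquad b\ge0,\quad\int_{(0,\infty)}(1\wedge s)\,\mu(\mathrm{d}s)<\infty,
\end{equation}
where $\mu$ is a nonnegative measure. Fix a vector $\vp=(\phi_1,\dots,\phi_\ell)$
of such functions. The symbol $m$ is smooth and positive on $\bR^d_*$, and
$m(\xi)\le C(1+|\xi|^2)$. For $g\in\cS$ and $\gamma\in\bR$, define
\[
Ag:=-\sum_{i=1}^\ell\phi_i(\Delta_{x_i})g:=\cF_d^{-1}[m\hat g],
\qquad\Lambda^\gamma g:=\cF_d^{-1}[(1+m)^{\gamma/2}\hat g].
\]
Thus $-A$ is the operator $\vp\cdot\Delta_{\vec d}$ of \cite{CKPS}. Since $m$
need not be smooth on $\bR^d$, we work on the class
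\[
\cD:=\{g\in\cS:\hat g\in C_c^\infty(\bR^d_*)\}.
\]
For $F\in C^\infty((0,\infty))$, the operator $F(A)g:=\cF_d^{-1}[F(m)\hat g]$
maps $\cD$ into itself, and any two such operators commute. They are extended
by continuity whenever they are bounded.

\subsection{Solution spaces}\label{sec:spaces}
Fix a nonnegative $\psi\in C^\infty((0,\infty))$, supported in $[1/2,2]$, with
$\sum_{j\in\bZ}\psi(2^{-j}\lambda)=1$ for $\lambda>0$. Put
\[
\psi_0(\lambda):=\sum_{j\le0}\psi(2^{-j}\lambda),\qquad
\psi_j(\lambda):=\psi(2^{-j}\lambda)\quad(j\ge1),\qquad
\Delta_j:=\psi_j(A)\quad(j\ge0).
\]

\begin{definition}
Let $1<p,q<\infty$, $\gamma\in\bR$, and $0<T<\infty$. The spaces
$H^{\vp,\gamma}_p$ and $B^{\vp,\gamma}_{p,q}$ are the completions of $\cS$ in the
norms
\[
\|g\|_{H^{\vp,\gamma}_p}:=\|\Lambda^\gamma g\|_{L_p},\qquad
\|g\|_{B^{\vp,\gamma}_{p,q}}:=\|\Delta_0g\|_{L_p}
+\Big(\sum_{j\ge1}2^{j\gamma q/2}\|\Delta_jg\|_{L_p}^q\Big)^{1/q}.
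\]
We set $H^{\vp,\gamma}_{q,p}(T):=L_q((0,T);H^{\vp,\gamma}_p)$. For brevity, the
norms of $H^{\vp,\gamma}_p$ and $H^{\vp,\gamma}_{q,p}(T)$ are denoted by
$\|\cdot\|_\gamma$ and $\|\cdot\|_{\gamma,T}$.
\end{definition}

The following routine facts are proved in Section \ref{sec:prop}, using only
Section \ref{sec:mult}.

\begin{proposition}\label{prop:spaces}
Let $1<p,q<\infty$ and $\gamma,\nu,s\in\bR$.
\begin{enumerate}[(i)]
\item We have $\cS\subset H^{\vp,\gamma}_p\subset\cS'$ continuously, $\cD$ is
dense in $H^{\vp,\gamma}_p$, and $\Lambda^\nu$ is an isometry of
$H^{\vp,\gamma+\nu}_p$ onto $H^{\vp,\gamma}_p$. If $\nu\ge0$, then
$\|g\|_\gamma\le C(d,p,\nu)\|g\|_{\gamma+\nu}$.
\item If $g\in H^{\vp,\gamma}_p$, then $g=\sum_{j\ge0}\Delta_jg$ in
$H^{\vp,\gamma}_p$. Each $\Delta_jg$ belongs to every $H^{\vp,s}_p$, and
\begin{equation}\label{eq:bernstein}
\|\Delta_jg\|_{s+\nu}\le C(d,p,\nu)\,2^{j\nu/2}\|\Delta_jg\|_s .
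\end{equation}
\item If $\nu>0$, then $B^{\vp,\gamma+\nu}_{p,q}\subset H^{\vp,\gamma}_p$, and the
norm of the embedding is at most $C(d,p,q,\gamma,\nu)$.
\end{enumerate}
\end{proposition}

Since $A=\Lambda^2-1$, part (i) gives
\begin{equation}\label{eq:graph}
\|g\|_{\gamma+2}=\|g+Ag\|_\gamma,\qquad\|Ag\|_\gamma\le C(d,p)\|g\|_{\gamma+2}.
\end{equation}

\begin{definition}\label{def:sol}
Let $\alpha\in(0,1]$, $1<p,q<\infty$, $\gamma\in\bR$, and $0<T<\infty$. Consider
functions of the form
\begin{equation}\label{eq:rep}
u=u_0+I^\alpha h,\qquad h\in H^{\vp,\gamma}_{q,p}(T).
\end{equation}
The space $\bH^{\alpha,\vp,\gamma}_{q,p,0}(T)$ consists of those with $u_0=0$.
For $\alpha q>1$, the space $\bH^{\alpha,\vp,\gamma}_{q,p}(T)$ consists of those
with $u_0$ in
\[
U:=B^{\vp,\gamma+2-2/(\alpha q)}_{p,q}.
\]
In both cases we write $\partial_t^\alpha u:=h$, $u(0,\cdot):=u_0$, and
\[
\|u\|_{\bH^{\alpha,\vp,\gamma}_{q,p}(T)}
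:=\|\partial_t^\alpha u\|_{\gamma,T}+\|u\|_{\gamma,T}+\|u_0\|_U .
\]
\end{definition}

The pair $(u_0,h)$ is determined by $u$. Indeed, $I^\alpha$ is injective, and
for $\alpha q>1$ H\"older's inequality gives $\|I^\alpha h(t)\|_\gamma\to0$ as
$t\downarrow0$.

\begin{remark}
These are the spaces of \cite{CKPS}. There, the identity
$\partial_tI^{1-\alpha}(u-u_0)=h$ is tested against
$C_c^\infty([0,T)\times\bR^d)$. This means that $I^{1-\alpha}(u-u_0)=I^1h$, which
is \eqref{eq:rep} because $I^{1-\alpha}$ is injective. Also,
$H^{\vp,\gamma}_{q,p}(T)$ is defined there as a closure of smooth functions,
which gives the same space by Proposition \ref{prop:spaces} (i). Finally, the
weight in the definition of the Besov norm is misprinted there as $2^{\gamma q}$.
We use the weight $2^{j\gamma q/2}$ that appears in \cite[Section 5]{CKPS}.
\end{remark}

\subsection{Statement of Main result}

\begin{theorem}\label{thm:main}
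Let $\alpha\in(0,1]$, $1<p,q<\infty$, $\gamma\in\bR$, $0<T<\infty$, and let $\vp$
be any vector of Bernstein functions. Let $f\in H^{\vp,\gamma}_{q,p}(T)$. Let
$u_0\in U$ if $\alpha q>1$, and let $u_0=0$ if $\alpha q\le1$. Then
\begin{equation}\label{eq:main}
\partial_t^\alpha u=-Au+f\quad\text{in }(0,T)\times\bR^d,\qquad u(0,\cdot)=u_0
\end{equation}
has exactly one solution in
$\bH^{\alpha,\vp,\gamma}_{q,p}(T)\cap H^{\vp,\gamma+2}_{q,p}(T)$ if $\alpha q>1$,
and exactly one in
$\bH^{\alpha,\vp,\gamma}_{q,p,0}(T)\cap H^{\vp,\gamma+2}_{q,p}(T)$ if
$\alpha q\le1$. It satisfies
\begin{align}
\|u\|_{\bH^{\alpha,\vp,\gamma}_{q,p}(T)}+\|u\|_{\gamma+2,T}
&\le C\big(\|f\|_{\gamma,T}+\|u_0\|_U\big),\label{eq:est1}\\
\|Au\|_{\gamma,T}&\le C_0\big(\|f\|_{\gamma,T}+\|u_0\|_U\big),\label{eq:est2}
\end{align}
where $C=C(\alpha,d,p,q,\gamma,T)$ and $C_0=C_0(\alpha,d,p,q,\gamma)$.
\end{theorem}

\begin{remark}
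(i) This is the main theorem of \cite[Section 2.3]{CKPS}, without the assumption
\eqref{eq:wls}. For instance, $\phi_i(\lambda)=\log(1+\lambda)$ and bounded
Bernstein functions are now allowed.

(ii) The pointwise kernel bounds and the optimality of the space $U$ are separate
results of \cite{CKPS}. We neither use nor reprove them.
\end{remark}

\section{Multiplier Estimates for Space-Time Anisotropic Non-Local Operators}
\label{sec:mult}

For $F\in C^\infty((0,\infty))$, and for $z\notin(-\infty,0]$ and $\lambda>0$, put
\[
[F]:=\max_{0\le n\le d}\,\sup_{\lambda>0}|\lambda^nF^{(n)}(\lambda)|,
\qquad R(z,\lambda):=\frac{\lambda}{z^\alpha+\lambda}.
\]
Let $\cG$ be the operator with symbol \eqref{eq:symbol}, that is,
\[
\cG f:=\cF_{d+1}^{-1}\big[R(\ri\tau,m(\xi))\,\cF_{d+1}f\big].
\]
This section is devoted to the following two bounds.

\begin{theorem}\label{thm:mult}
Let $\alpha\in(0,1]$ and $1<p,q<\infty$.
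\begin{enumerate}[(i)]
\item $\|F(A)g\|_{L_p}\le C(d,p)\,[F]\,\|g\|_{L_p}$ for all $g\in\cD$.
\item $\|\cG f\|_{L_q(\bR;L_p)}\le C(d,p,q)\|f\|_{L_q(\bR;L_p)}$ for all
$f\in\cS(\bR^{d+1})$.
\end{enumerate}
\end{theorem}

For a function of $\zeta\in\bR^n_*$ and a set $S\subset\{1,\dots,n\}$, we write
\[
\Theta_S:=\Big(\prod_{k\in S}\zeta^k\Big)\prod_{k\in S}\frac{\partial}{\partial\zeta^k},
\]
with $\Theta_\emptyset$ the identity. No variable is differentiated twice.

\begin{theorem}[Marcinkiewicz, Lizorkin \cite{Li}]\label{thm:liz}
Let $\vec p\in(1,\infty)^n$, and let $L_{\vec p}(\bR^n)$ be the mixed-norm
Lebesgue space with exponent $p_k$ in the $k$-th variable. Suppose that
$M\in C^n(\bR^n_*)$ and $|\Theta_SM|\le B$ on $\bR^n_*$ for all
$S\subset\{1,\dots,n\}$. Then
\[
\|\cF_n^{-1}[M\cF_ng]\|_{L_{\vec p}}\le C(n,\vec p)\,B\,\|g\|_{L_{\vec p}},
\qquad g\in\cS(\bR^n).
\]
\end{theorem}

For equal exponents this is \cite[Corollary 6.2.5]{Gr}.

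\begin{lemma}\label{lem:chain}
For $F\in C^\infty((0,\infty))$ and $S\subset\{1,\dots,d\}$, we have
\[
|\Theta_S(F\circ m)|\le C(d)\max_{0\le n\le d}m^n|F^{(n)}(m)|
\quad\text{at every point of }\bR^d_* .
\]
\end{lemma}

\begin{proof}
For $n\ge1$ and $s>0$ we have $s^n\re^{-s}\le n!\,(1-\re^{-s})$. Differentiating
\eqref{eq:bern} therefore gives
$\lambda^n|\phi_i^{(n)}(\lambda)|\le n!\,\phi_i(\lambda)$.

Let $P\subset\{1,\dots,d\}$ be nonempty. If the coordinates $\xi^k$, $k\in P$,
all lie in one block $\xi_i$, then
\[
\Theta_Pm=\phi_i^{(|P|)}(|\xi_i|^2)\prod_{k\in P}2(\xi^k)^2 ,
\]
and otherwise $\Theta_Pm=0$. In either case $|\Theta_Pm|\le2^{|P|}|P|!\,m$. It
remains to insert this bound in the chain rule
\[
\Theta_S(F\circ m)=\sum_{\pi}F^{(|\pi|)}(m)\prod_{P\in\pi}\Theta_Pm,
\]
where $\pi$ runs over the partitions of $S$ into nonempty sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
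Part (i) follows at once from Lemma \ref{lem:chain} and Theorem \ref{thm:liz}.

For (ii), let $\tau\ne0$ and $R=R(\ri\tau,\lambda)$. Since
$\Re[(\ri\tau)^\alpha]\ge0$, we have $|R|\le1$. Moreover,
\begin{equation}\label{eq:logistic}
\lambda\partial_\lambda R=R(1-R),\qquad\tau\partial_\tau R=-\alpha R(1-R).
\end{equation}
As $\lambda^n\partial_\lambda^n=\prod_{k=0}^{n-1}(\lambda\partial_\lambda-k)$,
both $\lambda^n\partial_\lambda^nR$ and
$\alpha^{-1}\lambda^n\partial_\lambda^n(\tau\partial_\tau R)$ are polynomials in
$R$ whose coefficients depend only on $n$. Hence, as functions of $\lambda$,
\[
[R]+[\tau\partial_\tau R]\le C(d).
\]
Apply Lemma \ref{lem:chain} to these two functions, with $\tau$ fixed. It shows
that $M(\xi,\tau):=R(\ri\tau,m(\xi))$ satisfies the hypothesis of
Theorem \ref{thm:liz} on $\bR^{d+1}_*$ with $B=C(d)$. We conclude by taking
$\vec p=(p,\dots,p,q)$.
\end{proof}

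\section{Maximal Regularity for Zero Initial Data}\label{sec:zero}

\begin{theorem}\label{thm:zero}
Let $\alpha,p,q,\gamma,T$ be as in Theorem \ref{thm:main}. For every
$f\in H^{\vp,\gamma}_{q,p}(T)$ there is $w\in H^{\vp,\gamma+2}_{q,p}(T)$ such that
\begin{equation}\label{eq:zero}
w=I^\alpha(f-Aw),\qquad\|Aw\|_{\gamma,T}\le C(d,p,q)\|f\|_{\gamma,T}.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $f$ be a finite sum of products $a(t)g(x)$ with
$a\in C_c^\infty((0,T))$ and $g\in\cD$, extended by zero to all $t\in\bR$. The
function
\[
\tilde f(z,\xi):=\int_\bR\re^{-zs}\hat f(s,\xi)\rd s
\]
is entire in $z$ and vanishes for $\xi$ outside a compact set $E\subset\bR^d_*$.
For $\Re z\ge0$ and $\xi\in E$, we have
\[
|\tilde f(z,\xi)|\le C_f(1+|z|)^{-2},\qquad|z^\alpha+m(\xi)|\ge\min_Em>0,
\]
the first bound by two integrations by parts. For $\sigma\ge0$, define $w$ by
\[
\hat w(t,\xi):=\frac1{2\pi\ri}\int_{\Re z=\sigma}
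\re^{zt}\,\frac{\tilde f(z,\xi)}{z^\alpha+m(\xi)}\rd z,\qquad t\in\bR .
\]
The integrand is holomorphic for $\Re z>0$ and continuous for $\Re z\ge0$, so by
Cauchy's theorem the integral does not depend on $\sigma$. Differentiating in
$\xi$ under the integral sign, we see that $w(t)\in\cD$ and that $w$ is continuous
in $t$ with values in $\cS$. We now choose $\sigma$ in three ways.

First, $|\hat w(t,\xi)|\le C_f\re^{\sigma t}$ with $C_f$ independent of $\sigma$.
Letting $\sigma\to\infty$, we get $w(t)=0$ for $t<0$.

Second, take $\sigma=1$. By Fourier inversion,
\[
\hat f(t,\xi)-m(\xi)\hat w(t,\xi)=\frac1{2\pi\ri}\int_{\Re z=1}
\re^{zt}\,\frac{z^\alpha\tilde f(z,\xi)}{z^\alpha+m(\xi)}\rd z .
\]
The left side vanishes for $t<0$, and
\[
\frac1{\Gamma(\alpha)}\int_{-\infty}^t(t-s)^{\alpha-1}\re^{zs}\rd s
=z^{-\alpha}\re^{zt}\qquad(\Re z>0).
\]
Since $|z^\alpha/(z^\alpha+m)|\le1$, Fubini's theorem applies and gives
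$I^\alpha(f-Aw)=w$.

Third, $\sigma=0$ gives $\Lambda^\gamma Aw=\cG\Lambda^\gamma f$. The estimate in
\eqref{eq:zero} is thus Theorem \ref{thm:mult} (ii), applied to
$\Lambda^\gamma f$.

\textbf{Step 2.} The functions $f$ of Step 1 are dense in
$H^{\vp,\gamma}_{q,p}(T)$, and $f\mapsto w$ is linear. By \eqref{eq:graph} and
\eqref{eq:young},
\[
\|w\|_{\gamma+2,T}\le\|I^\alpha(f-Aw)\|_{\gamma,T}+\|Aw\|_{\gamma,T}
\le C(\alpha,d,p,q,T)\|f\|_{\gamma,T}.
\]
So the map extends by continuity, and \eqref{eq:zero} passes to the limit.
\end{proof}

\section{Extension Theorem for Solution Spaces}\label{sec:ext}

\begin{theorem}\label{thm:ext}
Let $\alpha,p,q,\gamma,T$ be as in Theorem \ref{thm:main}, with $\alpha q>1$. For
every $u_0\in U$ there are $v\in H^{\vp,\gamma+2}_{q,p}(T)$ and
$h\in H^{\vp,\gamma}_{q,p}(T)$ such that
\[
v=u_0+I^\alpha h,\qquad
\|v\|_{\gamma+2,T}+\|h\|_{\gamma,T}\le C(\alpha,d,p,q,\gamma)\|u_0\|_U .
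\]
\end{theorem}

\begin{proof}
\textbf{Step 1.} Let $\chi(t):=\max\{1-t,0\}$ and
$\omega:=-I^{1-\alpha}\mathbf 1_{(0,1)}$, so that $\chi=1+I^\alpha\omega$ on
$(0,\infty)$. If $\alpha=1$, then $\omega=-\mathbf 1_{(0,1)}$. If $\alpha<1$, then
$\omega(t)$ is a constant multiple of $\int_0^{t\wedge1}(t-s)^{-\alpha}\rd s$. In
both cases
\[
\chi(t)+|\omega(t)|\le C(\alpha)(1\wedge t^{-\alpha}).
\]
Define
\begin{equation}\label{eq:ext}
v(t):=\sum_{j\ge0}\chi(2^{j/\alpha}t)\Delta_ju_0,\qquad
h(t):=\sum_{j\ge0}2^j\omega(2^{j/\alpha}t)\Delta_ju_0 .
\end{equation}
Let $v_j$ and $h_j$ denote the $j$-th terms. A change of variables gives
$v_j=\Delta_ju_0+I^\alpha h_j$, and \eqref{eq:bernstein} gives
\[
\|v_j(t)\|_{\gamma+2}+\|h_j(t)\|_\gamma
\le C\,(2^j\wedge t^{-\alpha})\,2^{j\gamma/2}\|\Delta_ju_0\|_{L_p}=:C\,N_j(t).
\]

\textbf{Step 2.} Put
\[
\theta:=\frac1{\alpha q}\in(0,1),\qquad
\kappa(r):=r^\theta\wedge r^{\theta-1},\qquad
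c_j:=2^{j(\gamma+2-2\theta)/2}\|\Delta_ju_0\|_{L_p}.
\]
Then $t^{1/q}N_j(t)=\kappa(2^jt^\alpha)c_j$ and $\sum_jc_j^q\le\|u_0\|_U^q$.
Since $0<\theta<1$, both $\sup_{r>0}\sum_j\kappa(2^jr)$ and
$\int_0^\infty\kappa(r)r^{-1}\rd r$ are finite. H\"older's inequality for sums
now yields
\[
\int_0^\infty\Big(\sum_{j\ge0}N_j(t)\Big)^q\rd t
\le C\sum_{j\ge0}c_j^q\int_0^\infty\kappa(2^jt^\alpha)\,\frac{\mathrm{d}t}{t}
\le C\|u_0\|_U^q .
\]
By dominated convergence, the series in \eqref{eq:ext} converge in
$H^{\vp,\gamma+2}_{q,p}(T)$ and $H^{\vp,\gamma}_{q,p}(T)$, respectively, and the
stated estimate holds. Finally, $\sum_j\Delta_ju_0=u_0$ in $H^{\vp,\gamma}_p$ by
Proposition \ref{prop:spaces}. Summing $v_j=\Delta_ju_0+I^\alpha h_j$ over $j$,
we obtain $v=u_0+I^\alpha h$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Definition \ref{def:sol}, a solution of \eqref{eq:main} in the stated class is
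the same thing as a function $u\in H^{\vp,\gamma+2}_{q,p}(T)$ satisfying
\begin{equation}\label{eq:volterra}
u=u_0+I^\alpha(f-Au).
\end{equation}

\noindent\textbf{Step 1} (Existence and estimates).
If $\alpha q>1$, take $v$ and $h$ from Theorem \ref{thm:ext}. Otherwise put
$v=h=0$. Let $w$ be given by Theorem \ref{thm:zero} with $f-h-Av$ in place of
$f$. Then $u:=v+w$ belongs to $H^{\vp,\gamma+2}_{q,p}(T)$, and
\[
u=u_0+I^\alpha h+I^\alpha(f-h-Av-Aw)=u_0+I^\alpha(f-Au).
\]
Moreover,
\[
\|Au\|_{\gamma,T}\le\|Av\|_{\gamma,T}+C(d,p,q)\|f-h-Av\|_{\gamma,T}.
\]
Together with \eqref{eq:graph} and Theorem \ref{thm:ext}, this proves
\eqref{eq:est2} with a constant independent of $T$. The same bound follows for
$\partial_t^\alpha u=f-Au$. Next, \eqref{eq:volterra} and \eqref{eq:young} give
\[
\|u\|_{\gamma,T}\le T^{1/q}\|u_0\|_\gamma
+\frac{T^\alpha}{\Gamma(1+\alpha)}\|\partial_t^\alpha u\|_{\gamma,T},
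\]
and $\|u\|_{\gamma+2,T}\le\|u\|_{\gamma,T}+\|Au\|_{\gamma,T}$. In view of
Proposition \ref{prop:spaces} (iii), this proves \eqref{eq:est1}.

\smallskip
\noindent\textbf{Step 2} (Uniqueness).
The difference $u$ of two solutions satisfies $u=-I^\alpha Au$. Fix $j\ge0$ and
put $y(t):=\|\Delta_ju(t)\|_\gamma$. Since $\Delta_j$ commutes with $A$ and
$I^\alpha$, \eqref{eq:graph} and \eqref{eq:bernstein} give
$y\le C2^jI^\alpha y$. Iterating $n$ times and using \eqref{eq:young}, we get
\[
\|y\|_{L_q(0,T)}\le\frac{(C2^jT^\alpha)^n}{\Gamma(1+n\alpha)}\|y\|_{L_q(0,T)} .
\]
The factor tends to $0$ as $n\to\infty$, so $y=0$. As $j$ is arbitrary, $u=0$ by
Proposition \ref{prop:spaces} (ii). \qed

\section{Proof of Proposition \ref{prop:spaces}}\label{sec:prop}

We first recall why $\cD$ is dense in $L_p$. Let $\rho\in C_c^\infty(\bR)$ equal
$1$ near $0$. The multipliers $\rho(\xi^k/n)$ and $\rho(n\xi^k)$ are convolutions
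in $x^k$ with kernels of fixed $L_1$-norm. As $n\to\infty$, they converge strongly
on $L_p$ to the identity and, because $p>1$, to zero. Hence the multipliers
$\prod_k(\rho(\xi^k/n)-\rho(n\xi^k))$, which map $\cS$ into $\cD$, converge
strongly to the identity.

(i) Take an integer $N\ge|\gamma|$. By Lemma \ref{lem:chain}, the Leibniz rule,
and the bound $m\le C(1+|\xi|^2)$, the symbol $(1+m)^{\gamma/2}(1+|\xi|^2)^{-N}$
satisfies the hypothesis of Theorem \ref{thm:liz}. So
\[
\|g\|_\gamma\le C\|(1-\Delta_x)^Ng\|_{L_p},\qquad g\in\cS .
\]
Since $(1-\Delta_x)^N\cD=\cD$ is dense in $L_p$, it follows that $\cD$ is dense in
$H^{\vp,\gamma}_p$. The isometry now follows from $\Lambda^\nu\cD=\cD$. The pairing
$\langle g,\varphi\rangle=\int\Lambda^\gamma g\,\Lambda^{-\gamma}\varphi\rd x$
embeds $H^{\vp,\gamma}_p$ in $\cS'$, and the embedding is injective because
$\Lambda^{-\gamma}\cD=\cD$ is dense in $L_{p/(p-1)}$.

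As $F(A)$ commutes with $\Lambda^\gamma$ on $\cD$, Theorem \ref{thm:mult} (i) gives
\begin{equation}\label{eq:calculus}
\|F(A)g\|_\gamma\le C(d,p)\,[F]\,\|g\|_\gamma,\qquad g\in H^{\vp,\gamma}_p .
\end{equation}
The choice $F(\lambda)=(1+\lambda)^{-\nu/2}$, $\nu\ge0$, proves the last assertion
of (i).

(ii) The quantity $[F]$ is invariant under dilations. By \eqref{eq:calculus}, the
operators $\sum_{j=0}^n\Delta_j=\psi_0(2^{-n}A)$ are therefore uniformly bounded
on $H^{\vp,\gamma}_p$. They fix each $g\in\cD$ once $n$ is large, so they converge
strongly to the identity. Next, with $\psi_{-1}:=0$, let
\[
F_j(\lambda):=2^{-j\nu/2}(1+\lambda)^{\nu/2}(\psi_{j-1}+\psi_j+\psi_{j+1})(\lambda).
\]
On the support of $F_j$ we have $2^{j-2}\le1+\lambda\le2^{j+3}$, so
$[F_j]\le C(d,\nu)$. Since $\Lambda^\nu\Delta_j=2^{j\nu/2}F_j(A)\Delta_j$,
\eqref{eq:calculus} gives \eqref{eq:bernstein} for $g\in\cD$. In particular,
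$\Delta_j$ is bounded from $H^{\vp,\gamma}_p$ into every $H^{\vp,s}_p$, and
\eqref{eq:bernstein} extends to $g\in H^{\vp,\gamma}_p$ by density.

(iii) For $g\in\cS$, part (ii) and H\"older's inequality give
\[
\|g\|_\gamma\le C\sum_{j\ge0}2^{j\gamma/2}\|\Delta_jg\|_{L_p}
\le C\|g\|_{B^{\vp,\gamma+\nu}_{p,q}} .
\]
Thus a sequence $g_n\in\cS$ that is Cauchy in the Besov norm converges in
$H^{\vp,\gamma}_p$ to some $g$. Then $\Delta_jg_n\to\Delta_jg$ in $L_p$ for each
$j$, and by Fatou's lemma $g_n\to g$ in the Besov norm as well. \qed

\appendix

\section{Avoiding the Mixed-Norm Multiplier Theorem}\label{sec:app}

Theorem \ref{thm:liz} was used with unequal exponents only for
Theorem \ref{thm:mult} (ii). We show here that the case $q\ne p$ of that statement
also follows from the case $q=p$ and the Banach space-valued Calder\'on--Zygmund
theorem. This is the scheme of \cite{KPR,CKPS,YZ}. In place of heat kernel bounds
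we use the contour integral familiar from analytic semigroups.

\begin{theorem}[\cite{BCP,RRT}]\label{thm:cz}
Let $X$ be a Banach space, $1<p<\infty$, and let $G$ be a linear operator on
$L_p(\bR;X)$ of norm at most $B$. Let $K\in C^1(\bR\setminus\{0\};\mathcal L(X))$
satisfy $|t|\|K(t)\|+t^2\|K'(t)\|\le B$. Suppose that, for every compactly
supported $f\in L_p(\bR;X)$,
\begin{equation}\label{eq:cz}
Gf(t)=\int_\bR K(t-s)f(s)\rd s\quad\text{for a.e. }t\notin\operatorname{supp}f .
\end{equation}
Then $G$ is bounded on $L_q(\bR;X)$ for $1<q<\infty$, with norm at most $C(p,q)B$.
\end{theorem}

We verify the hypotheses for $X=L_p$ and $G=\cG$. On the sector
$\Sigma:=\{z\ne0:|\arg z|\le3\pi/4\}$ we have $|R(z,\lambda)|\le\sqrt2$, and the
first identity in \eqref{eq:logistic} still holds. By Theorem \ref{thm:mult} (i),
the operators $R(z,A)$, $z\in\Sigma$, are bounded on $L_p$ by $C(d,p)$ and depend
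continuously on $z$ in the operator norm. Put $K(t):=0$ for $t<0$ and
\[
K(t):=\frac1{2\pi\ri}\int_{\partial\Sigma}\re^{zt}R(z,A)\rd z\qquad(t>0),
\]
with $\partial\Sigma$ oriented upwards. For $n=0,1$ and $t>0$,
\[
\|K^{(n)}(t)\|\le C\int_0^\infty r^n\re^{-rt/\sqrt2}\rd r\le Ct^{-n-1}.
\]
Now let $f=a(t)g(x)$ with $a\in C_c^\infty(\bR)$ and $g\in\cD$. Then
\[
\cG f(t)=\frac1{2\pi\ri}\int_{\ri\bR}
\Big(\int_\bR\re^{z(t-s)}a(s)\rd s\Big)R(z,A)g\rd z .
\]
We apply Cauchy's theorem for each fixed $\xi$ on the Fourier side. If $a$ is
supported in $(t,\infty)$, the inner integral is $O((1+|z|)^{-2})$ for
$\Re z\ge0$, and so $\cG f(t)=0$. If $a$ is supported in $(-\infty,t)$, it is
$O((1+|z|)^{-2})$ for $\Re z\le0$. We may then move the contour to
$\partial\Sigma$, and Fubini's theorem gives \eqref{eq:cz}. By splitting $a$, we
obtain \eqref{eq:cz} for every $t\notin\operatorname{supp}a$.

Finally, a compactly supported $f\in L_p(\bR;L_p)$ is a limit of finite sums of
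such products, supported in any prescribed neighborhood of
$\operatorname{supp}f$. Hence \eqref{eq:cz} holds in general, and
Theorem \ref{thm:cz} applies with $B=C(d,p)$.

\end{document}
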